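\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Torsion of Order 96 on Genus Two Jacobians without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balakrishnan, Najman, Shnidman, and Sutherland proved that the Jacobian of a smooth curve $y^2=x(x-a^2)(x-b^2)(x-c^2)(x-u^2)(x-v^2)$ has a group of rational points with invariants $[2,2,2,12]$ whenever $a^2+b^2+c^2=u^2+v^2$ and $a^4+b^4+c^4=u^4+v^4$. We prove this by intersecting the curve with the graphs of two cubic polynomials. Four linear equations in five unknowns take the place of $2$-descent. We also check, without computer algebra, that their three examples are geometrically simple and have no further rational torsion, and we show that infinitely many members of the family share both properties.
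\end{abstract}

\maketitle

Consider a curve $X\colon y^2=f(x)$ of genus two over $\Q$, and its Jacobian $J$. The graph of a cubic polynomial $\alpha$ meets $X$ in six points, lying over the roots of $\alpha^2-f$, and these six points give a relation in $J$. When enough of the roots coincide, the relation says that some rational point of $J$ has finite order. This is a long-established way to construct elements of $J(\Q)_{\tors}$; see for example \cite{Flynn1990,Leprevost1995}.

Write $[n_1,\ldots,n_r]$ for the product of cyclic groups of orders $n_1,\ldots,n_r$. If $J$ is allowed to split, then the torsion order can be as large as $128$, by work of Howe, Lepr\'evost, and Poonen \cite{HLP2000}. For geometrically simple $J$, Elkies \cite{Elkies2024} reached $80$ with the group $[2,2,2,10]$. Balakrishnan, Najman, Shnidman, and Sutherland \cite{BNSS} then reached $96$. Their main theorem \cite[Theorem 3.1]{BNSS} embeds $[2,2,2,12]$ in $J(\Q)$ for every curve in the family described in the abstract.

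The substance of that theorem is the existence of a point of order $4$. In \cite{BNSS} this point comes from $2$-descent. One moves two Weierstrass points to $0$ and $\infty$, keeps track of the resulting quadratic twist, evaluates the descent map on a $2$-torsion point, and appeals to the injectivity of that map on $J(\Q)/2J(\Q)$; see \cite[Lemmas 2.1--2.3]{BNSS} and \cite{Stoll2001}.

The purpose of this note is to remove all of these steps. We stay on the given model and use two cubics. The first gives the point of order $3$. The second gives the point of order $4$, and it exists because four homogeneous linear equations in five unknowns have a non-zero solution. The resulting proof (Theorem \ref{thm:main}) needs only the description of $J[2]$ and the relation cut out by a cubic, and it works over every field of characteristic other than $2$.

We keep from \cite{BNSS} the identity \eqref{eq:difference}, the point of order $3$, and the choice of the $2$-torsion point to be halved. Direct methods of halving also have a history. Bekker and Zarhin \cite{BekkerZarhin} halve points on elliptic curves by interpolating square roots at the branch points, and for hyperelliptic curves of odd degree there are Zarhin's formulas \cite{Zarhin} and Stoll's algorithm \cite[\S5]{Stoll2017}, which solves a linear system. Our construction is an interpolation of the same kind, carried out on the sextic model.

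We then recover the two statements that accompany the main theorem. For three explicit curves, \cite[Theorem 3.2]{BNSS} uses Magma's torsion computation and an algorithm of Lombardo \cite{Lombardo} to show that the torsion subgroup is exactly $[2,2,2,12]$ and that $J$ is geometrically simple. We deduce this from four point counts over prime fields, all small enough to do by hand. Finally, \cite[Theorem 3.3]{BNSS} gives infinitely many Jacobians whose torsion \emph{contains} $[2,2,2,12]$. We obtain infinitely many that are geometrically simple and have exactly this torsion subgroup, which answers Question (2) of \cite[\S7]{BNSS} for this group.

Section \ref{sec:prelim} recalls the two facts about genus-two curves that the main proof uses. Section \ref{sec:main} gives that proof, followed by the examples and the infinite family. Section \ref{sec:data} lists the data behind the point counts.

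\subsection*{AI use disclosure}
This note was prepared by an AI model, without the use of a computer algebra system.

\section{Preliminaries on genus-two curves}\label{sec:prelim}

Fix a field $k$ with $\operatorname{char}k\neq2$ and a squarefree sextic $f\in k[x]$. We regard $X\colon y^2=f(x)$ as a smooth curve in $\PP(1,3,1)$ with coordinates $(x:y:z)$. Let $J$ be its Jacobian, $\iota$ its hyperelliptic involution, and $K$ the fiber of $x\colon X\to\PP^1$ over $\infty$. The effective divisors linearly equivalent to $K$ are exactly the fibers of $x$. We write $\equiv$ for linear equivalence.

\subsection{Points of order 2}\label{subsec:two}
The points of order $2$ on $J$ are the classes $[W_1+W_2-K]$, where $W_1\ne W_2$ are Weierstrass points. So if $f$ has six roots in $k$, then $J(k)$ contains $J[2]\simeq[2,2,2,2]$.

\subsection{The relation cut out by a cubic}
The following standard fact underlies the addition law on $J$.

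\begin{lemma}\label{lem:cubic}
Let $\alpha\in k[x]$ have degree at most $3$, and view $\alpha$ and $\alpha^2-f$ as binary forms of degrees $3$ and $6$. Lift the six zeros of $\alpha^2-f$, with their multiplicities, to $X$ by setting $y=\alpha$. The resulting divisor is linearly equivalent to $3K$.
\end{lemma}

\begin{proof}
The curve $y=\alpha(x,z)$ projects isomorphically onto $\PP^1$, and its scheme-theoretic intersection with $X$ is defined on it by $\alpha^2-f=0$. As a divisor on $X$, this intersection is $\operatorname{div}\bigl((y-\alpha)/z^3\bigr)+3K$.
\end{proof}

\section{Jacobians with \texorpdfstring{$[2,2,2,12]$}{[2,2,2,12]}-torsion}\label{sec:main}

As in \cite{BNSS}, let $\cS^\circ\subset\PP^4$ consist of the points $P=[a:b:c:u:v]$ such that
\begin{equation}\label{eq:surface}
a^2+b^2+c^2=u^2+v^2,\qquad a^4+b^4+c^4=u^4+v^4,
\end{equation}
and such that $0,a^2,b^2,c^2,u^2,v^2$ are distinct. These six numbers are the branch points of the genus-two curve
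\[
X_P\colon\quad y^2=f(x)=x(x-a^2)(x-b^2)(x-c^2)(x-u^2)(x-v^2),
\]
whose Jacobian we call $J_P$. Rescaling the coordinates of $P$ gives an isomorphic curve.

\begin{theorem}\label{thm:main}
If $\operatorname{char}k\neq2$ and $P\in\cS^\circ(k)$, then $J_P(k)$ has a subgroup isomorphic to $[2,2,2,12]$.
\end{theorem}

\begin{proof}
Write $f=xQF$, where $Q=(x-u^2)(x-v^2)$ and $F=(x-a^2)(x-b^2)(x-c^2)$. By \eqref{eq:surface}, the roots of the monic cubics $xQ$ and $F$ have the same sum and the same sum of squares. The two cubics therefore differ only in their constant terms:
\begin{equation}\label{eq:difference}
xQ-F=(abc)^2.
\end{equation}

\emph{A point of order $3$.} For $\alpha=(xQ+F)/2$ we have $\alpha^2-f=(abc)^4/4$, so all six zeros are at infinity. Lemma \ref{lem:cubic} gives $6\infty_+\equiv3K$, where $\infty_+=(1:1:0)$. Since $\infty_+$ is not a Weierstrass point, $[2\infty_+-K]$ has order $3$.

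\emph{A point of order $4$.} The values of $Q$ at $0,a^2,b^2,c^2$ are the squares of $uv,bc,ca,ab$; the last three are read off from \eqref{eq:difference}. Choose $R,L\in k[x]$, not both zero, with $\deg R\le2$, $\deg L\le1$, and
\[
R(0)=uv\,L(0),\quad R(a^2)=bc\,L(a^2),\quad R(b^2)=ca\,L(b^2),\quad R(c^2)=ab\,L(c^2).
\]
This is possible because we are imposing four linear conditions on five coefficients. The polynomial $QL^2-R^2$ has degree at most $4$ and vanishes at the four roots of $xF$, so
\begin{equation}\label{eq:half}
QL^2-R^2=\lambda\,xF
\end{equation}
for some $\lambda\in k$. Here $\lambda\neq0$, since $Q$ is not a square in $k(x)$. Setting $x=u^2$ in \eqref{eq:difference} and \eqref{eq:half} gives $R(u^2)^2=\lambda(abcu)^2$. Thus $\lambda$ is a square, and we may rescale $R$ and $L$ so that $\lambda=1$.

For $\alpha=QL$ we now have $\alpha^2-f=QR^2$. Lemma \ref{lem:cubic} gives
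\[
W_1+W_2+2D\equiv3K,
\]
where $W_1=(u^2,0)$, $W_2=(v^2,0)$, and $D$ is the $k$-rational divisor lifting the two zeros of the quadratic form $R$. Hence $2[K-D]=[W_1+W_2-K]$, and $[K-D]$ has order $4$.

By \S\ref{subsec:two}, all of $J_P[2]$ is rational. Together with $[K-D]$ it generates $[2,2,2,4]$, and adjoining $[2\infty_+-K]$ gives $[2,2,2,12]$.
\end{proof}

For example, at $P=[120:143:266:218:241]$ one identity of the form \eqref{eq:half} is
\[
Q\cdot(269x-33800)^2-260^2(x^2-52937x-6829940)^2=69^2\,xF.
\]

\subsection{Exact torsion and geometric simplicity}\label{subsec:examples}
We follow the usual method of reducing modulo good primes, as in \cite{Leprevost1995}. Normally one counts points over both $\F_p$ and $\F_{p^2}$. Here Theorem \ref{thm:main} shows in advance that $96$ divides $\#J(\F_p)$, and this lets us avoid $\F_{p^2}$.

Let $X$ be a genus-two curve over $\F_p$ with $N$ rational points. By Weil's theorem, the characteristic polynomial of Frobenius on $J$ is $(T^2-t_1T+p)(T^2-t_2T+p)$, with $t_1,t_2$ real and $|t_i|\le2\sqrt p$. Put $t=t_1+t_2$ and $n=t_1t_2$. Then
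\begin{equation}\label{eq:weil}
t=p+1-N,\qquad \#J(\F_p)=(p+1)N+n,\qquad 2t\sqrt p-4p\le n\le t^2/4,
\end{equation}
the lower bound being the inequality $(2\sqrt p-t_1)(2\sqrt p-t_2)\ge0$. We use three further general results.

\begin{enumerate}
\item[(A)] The rational torsion subgroup of an abelian variety over $\Q$ injects into its reduction at any odd prime of good reduction \cite[Appendix]{Katz}.
\item[(B)] If $J$ is simple over $\F_p$ and ordinary (that is, $p\nmid n$), and if
\[
t^2\notin\{0,\ n+3p,\ 2n+4p,\ 3n+3p\},
\]
then $J$ is geometrically simple. This is the criterion of Howe and Zhu \cite[Theorem 6]{HoweZhu}, whose coefficients $a,b$ are our $-t$ and $n+2p$.
\item[(C)] Over an algebraically closed field, the natural map from the automorphism group of a genus-two curve to that of its canonically polarized Jacobian is an isomorphism. This is Torelli's theorem for hyperelliptic curves; see \cite[\S12]{Milne}.
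\end{enumerate}

\begin{theorem}\label{thm:examples}
For each of the following points of $\cS^\circ(\Q)$, found in \cite{BNSS},
\begin{align*}
P_1&=[120:143:266:218:241],\\
P_2&=[143:408:1015:437:1013],\\
P_3&=[16660:78793:21456:78644:27593],
\end{align*}
the Jacobian $J_{P_i}$ is geometrically simple and $J_{P_i}(\Q)_{\tors}\simeq[2,2,2,12]$. No two of the curves $X_{P_i}$ are isomorphic over $\Qbar$.
\end{theorem}

\begin{proof}
The table below describes four good reductions; an entry such as $10P_2$ means that the coordinates of $P_2$ are multiplied by $10$. The counts $N$ are recorded in Section \ref{sec:data}. The last column lists every $n$ allowed by \eqref{eq:weil} for which $96$ divides $(p+1)N+n$.
\[
\begin{array}{cllcccl}
\toprule
p&\text{points}&\text{branch points mod }p&N&t&\text{range of }n&n\\
\midrule
31&P_1,\ 10P_2&0,1,14,16,18,20&28&4&[-79,4]&-32\\
37&P_2,\ 9P_3&0,1,11,12,25,34&34&4&[-99,4]&-44\\
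43&P_3&0,1,9,17,31,40&40&4&[-119,4]&-32\\
71&P_1&0,1,3,25,40,58&64&8&[-149,16]&-96\text{ or }0\\
\bottomrule
\end{array}
\]

We exclude $n=0$ at $p=71$ by producing an involution, in the manner of Howe and Lauter \cite{HoweLauter}. Let $\pi$ be Frobenius, let a prime denote the Rosati involution, and put $\theta=\pi+\pi'$. If $n=0$, then $\theta(\theta-8)=0$, and both $0$ and $8$ are eigenvalues of $\theta$. Since $\pi$ fixes $J[2]$ pointwise, $1-\pi$ is divisible by $2$ in $\End(J)$, so $72-\theta=(1-\pi)(1-\pi)'$ is divisible by $4$. Then $\varepsilon=1-\theta/4$ is an endomorphism with $\varepsilon'\varepsilon=\varepsilon^2=1$ and $\varepsilon\neq\pm1$. By (C) it comes from an involution $\sigma\neq\iota$ of the curve.

Now $1$ is a simple root of $(T^2+71)(T^2-8T+71)$ modulo $3$, so the only points of order $3$ in $J(\F_{71})$ are $\pm[2\infty_+-K]$. Therefore $\sigma$ sends $\infty_+$ to $\infty_+$ or $\iota(\infty_+)$, and the involution it induces on $\PP^1$ has the form $x\mapsto\kappa-x$. It permutes the branch points, whose sum is $56$, so $3\kappa=56$ and $\kappa=66$ in $\F_{71}$. But then the image of $0$ is not a branch point. Hence $n=-96$.

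The orders of the four groups $J(\F_p)$ are thus $96\cdot9$, $96\cdot13$, $96\cdot18$, and $96\cdot47$. Each $P_i$ occurs in two rows, and in each case the two orders have greatest common divisor $96$. By (A) and Theorem \ref{thm:main}, the torsion subgroup is $[2,2,2,12]$.

At $p=37$ and $p=71$, the number $t^2-4n$ equals $192$ and $448$, respectively. So the $t_i$ are irrational and the reductions are simple over $\F_p$. They are geometrically simple by (B), because $16\notin\{0,67,60,-21\}$ and $64\notin\{0,117,92,-75\}$. Each $J_{P_i}$ has one of these two reductions, and a splitting over $\Qbar$ would persist under good reduction. Hence each $J_{P_i}$ is geometrically simple.

Lastly, the set of cross-ratios of the branch points depends only on the curve over $\Qbar$. All of them are $p$-adic units if the branch points are distinct modulo $p$, and some are not if exactly two branch points are congruent. Modulo $31$, the branch points for $P_3$ are $0,14,19,16,9,9$, which separates $P_3$ from $P_1$ and $P_2$. Modulo $41$, they are $0,9,31,31,5,25$ for $P_1$ and $0,31,4,18,32,21$ for $P_2$.
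\end{proof}

\subsection{Infinitude of geometrically simple examples}
Building on work of Choudhry \cite{Choudhry}, the authors of \cite{BNSS} find a genus-one curve through $P_1$ in the hyperplane $a-b=u-v$. We use the same curve. Writing it with diagonal equations makes a Weierstrass model and a rank computation unnecessary.

\begin{theorem}\label{thm:infinite}
There are infinitely many genus-two curves over $\Q$, pairwise nonisomorphic over $\Qbar$, whose Jacobians are geometrically simple and satisfy $J(\Q)_{\tors}\simeq[2,2,2,12]$. They can all be taken of the form $X_P$ with $P\in\cS^\circ(\Q)$.
\end{theorem}

\begin{proof}
In $\PP^3$ with coordinates $[r:s:d:c]$, consider
\[
C\colon\quad s^2=3r^2+6d^2,\qquad c^2=4r^2+12d^2.
\]
Every $2\times2$ minor of the coefficient matrix of these diagonal quadrics is a unit in $\Z[1/6]$, so $C$ is a smooth genus-one curve over that ring. On $C$ we have $c^2=2(s^2-r^2)=s^2+r^2+6d^2$. Embed $C$ in $\PP^4$ by
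\[
[a:b:c:u:v]=[r-d:r+d:c:s-d:s+d].
\]
The image satisfies \eqref{eq:surface}, since
\[
u^2+v^2-a^2-b^2=2(s^2-r^2),\qquad u^4+v^4-a^4-b^4=2(s^2-r^2)(s^2+r^2+6d^2).
\]

The point $[263:459:23:532]$ maps to $P_1$, and we take it as the origin of $C$. The point $[1:3:1:4]\in C(\Q)$ is different from the origin but has the same reduction modulo $5$, so it has infinite order by (A). Consequently the kernel of $C(\Q)\to C(\F_{31})\times C(\F_{71})$ is infinite. Every $P$ in this kernel is congruent to $P_1$ modulo $31$ and $71$, and in particular lies in $\cS^\circ$. These are the only two reductions used above to determine the torsion and prove the simplicity of $J_{P_1}$, so the same conclusions hold for $J_P$.

It remains to see that a given curve over $\Qbar$ arises from only finitely many $P$. The curve has finitely many candidates for $\infty_+$, as this point is determined by the $3$-torsion class $[2\infty_+-K]$, and six candidates for $W=(0,0)$. These two points determine the function $x$ up to a scalar, because $\operatorname{div}(x)=2W-\infty_+-\iota(\infty_+)$. The branch points of $x$ then determine $P$ up to the order and signs of its coordinates.
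\end{proof}

\section{Reproducibility}\label{sec:data}

For each row of the table in \S\ref{subsec:examples}, let $f$ be the monic sextic with the listed roots. Below are the $m$ elements $x\in\F_p$ at which $f(x)$ is a non-zero square. Including the six Weierstrass points and the two points at infinity gives $N=2m+8$. Each list was worked out twice, once from the six linear factors of $f$ and once from the two cubic factors in \eqref{eq:difference}.

\begin{center}
\begin{tabular}{c>{\raggedright\arraybackslash}p{10.5cm}c}
\toprule
$p$&$x$&$m$\\
\midrule
31&4, 6, 8, 11, 19, 21, 25, 27, 28, 29&10\\
37&3, 5, 8, 9, 13, 14, 21, 27, 28, 29, 30, 31, 32&13\\
43&3, 11, 12, 13, 14, 15, 16, 18, 19, 20, 23, 24, 26, 30, 34, 36&16\\
71&2, 4, 7, 9, 10, 11, 13, 15, 18, 20, 21, 24, 31, 33, 36, 37, 38, 39, 43, 44, 45, 49, 50, 54, 60, 61, 62, 68&28\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
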